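# Operator-valued Triebel–Lizorkin spaces from one translation inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia and Xiong proved two main theorems about the operator-valued Triebel–Lizorkin spaces $F_p^{\alpha,c}$: a characterization by general kernels for $1\le p<\infty$, and a smooth atomic decomposition for $p=1$. We give short proofs of both, based on a translation inequality for band-limited sequences that is proved by telescoping a trace. We use no Hardy or BMO theory, no maximal inequalities and no Calderón–Zygmund theory. We also show that the Lusin form of the characterization needs an additional hypothesis when $p<2$, and we find the exact condition.

## 1. Results

Let $\mathcal M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $\mathcal N=L_\infty(\mathbb R^d)\bar\otimes\mathcal M$. We write $\|\cdot\|_p$ for the norm of $L_p(\mathcal N)$, and $m(D)$ for the Fourier multiplier with symbol $m$. The operator $J^\alpha$ has symbol $\langle\xi\rangle^\alpha=(1+|\xi|^2)^{\alpha/2}$, and $H^\sigma$ is the $L_2$ Sobolev space.

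Fix a smooth $\varphi\ge0$ supported in $\{1/2\le|\xi|\le2\}$, with $\sum_{k\in\mathbb Z}\varphi(2^{-k}\xi)=1$ for $\xi\ne0$. Put
$$\theta=1-\sum_{k\ge1}\varphi(2^{-k}\cdot),\qquad \Delta_0=\theta(D),\qquad \Delta_j=\varphi(2^{-j}D)\quad(j\ge1).$$
For $1\le p<\infty$ and $\alpha\in\mathbb R$, the space $F_p^{\alpha,c}$ consists of the $f\in\mathcal S'(\mathbb R^d;L_1(\mathcal M)+\mathcal M)$ with
$$\|f\|_F=\Big\|\Big(\sum_{j\ge0}2^{2j\alpha}|\Delta_jf|^2\Big)^{1/2}\Big\|_p<\infty .$$
The row versions of all statements follow by taking adjoints.

### General kernels

Let $\sigma>d/2$, $\alpha_0<\alpha<\alpha_1$ and $\alpha_1\ge0$. Call a pair $\Psi\in C^\infty(\mathbb R^d)$, $\Phi\in C^\infty(\mathbb R^d\setminus\{0\})$ *admissible* if the following hold.

- **(A1)** $\Psi$ has no zero in $\{|\xi|\le2\}$, and $\Phi$ has none in $\{1/2\le|\xi|\le2\}$.
- **(A2)** $\|\Psi(2^k\cdot)\varphi\|_{H^\sigma}+\|\Phi(2^k\cdot)\varphi\|_{H^\sigma}\lesssim2^{k\alpha_0}$ for $k\ge0$.
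- **(A3)** $\|\Phi(2^k\cdot)\varphi\|_{H^\sigma}\lesssim2^{k\alpha_1}$ for $k<0$. If $\alpha_1=0$, also $\Phi\theta\in H^\sigma$.

Xia and Xiong [XX, (4.1)–(4.2)] assume (A1), (A2) and
$$\int(1+|s|^2)^\sigma|\check\eta(s)|\,ds<\infty,\qquad \eta=|\xi|^{-\alpha_1}\theta\Phi .$$
This implies (A3). Indeed, by Minkowski's inequality, multiplication by $\eta(2^k\cdot)$ is then bounded on $H^\sigma$ uniformly in $k\le0$. For $k<0$ we have $\Phi(2^k\cdot)\varphi=2^{k\alpha_1}\eta(2^k\cdot)|\xi|^{\alpha_1}\varphi$, and for $\alpha_1=0$ we have $\Phi\theta=\eta\,\theta(\cdot/2)$.

Let $\mu$ be either $\sum_{j\ge1}\delta_{2^{-j}}$ or $d\varepsilon/\varepsilon$ on $(0,1)$. Define the radial and conic (Lusin) norms
$$\|f\|_{\rm rad}=\|\Psi(D)f\|_p+\Big\|\Big(\int\varepsilon^{-2\alpha}|\Phi(\varepsilon D)f|^2\,d\mu(\varepsilon)\Big)^{1/2}\Big\|_p,$$
$$\|f\|_{\rm con}=\|\Psi(D)f\|_p+\Big\|\Big(\int\!\!\int_{|t|<1}\varepsilon^{-2\alpha}|\Phi(\varepsilon D)f(\cdot+\varepsilon t)|^2\,dt\,d\mu(\varepsilon)\Big)^{1/2}\Big\|_p .$$
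Their meaning for an arbitrary distribution is specified in Section 2. Put $\nu_p=d(1/p-1/2)_+$.

**Theorem A.** *Let $1\le p<\infty$, let $(\Psi,\Phi)$ be admissible, and let $\mu$ be either measure. For all $f\in\mathcal S'(\mathbb R^d;L_1(\mathcal M)+\mathcal M)$:*

1. *$\|f\|_F\approx\|f\|_{\rm rad}$.*
2. *$\|f\|_F\lesssim\|f\|_{\rm con}$. If $\alpha-\alpha_0>\nu_p$, which is automatic for $p\ge2$, then also $\|f\|_{\rm con}\lesssim\|f\|_F$.*

*If $0<\alpha-\alpha_0\le\nu_p$, the last inequality fails for some pair satisfying the assumptions of [XX], even when $\mathcal M=\mathbb C$.*

Part 1 contains Theorems 4.1 and 4.2 of [XX]. It also contains the Poisson characterization, Theorem 4.3: take $\Phi=(-2\pi|\xi|)^ke^{-2\pi|\xi|}$ and $\alpha_1=k$.

Theorems 4.5 and 4.6 of [XX] state the conic equivalence without the condition $\alpha-\alpha_0>\nu_p$. They are therefore false as stated for $p<2$. Part 2 proves them in exactly the range of parameters where they hold.

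### Atoms

Fix integers $K\ge(\lfloor\alpha\rfloor+1)_+$ and $L\ge\max(\lfloor-\alpha\rfloor,-1)$. Write $\|h\|_{1,2}=\tau\big[(\int|h|^2)^{1/2}\big]$ for the norm of $L_1(\mathcal M;L_2^c(\mathbb R^d))$.

For $j\ge0$, let $\mathcal Q_j$ be the family of cubes of side $2^{-j}$ centred in $2^{-j}\mathbb Z^d$. For $P\in\mathcal Q_j$ and $Q\in\mathcal Q_k$, write $P\le Q$ if $j\ge k$ and $P\subset2Q$. The following is [XX, Definition 5.4].

- An *$(\alpha,1)$-atom* is a function $b$ supported in $2Q$ for some $Q\in\mathcal Q_0$, with $\|\partial^\gamma b\|_{1,2}\le1$ for $|\gamma|\le K$.
- A *subatom* for $P\in\mathcal Q_j$ is a function $a$ supported in $2P$, with $\|\partial^\gamma a\|_{1,2}\le2^{j(|\gamma|-\alpha)}$ for $|\gamma|\le K$ and $\int x^\gamma a(x)\,dx=0$ for $|\gamma|\le L$.
- An *$(\alpha,Q)$-atom* is a sum $g=\sum_{P\le Q}c_Pa_P$, where $c_P\in\mathbb C$, each $a_P$ is a subatom for $P$, and
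$$\Big(\sum_P|c_P|^2\Big)^{1/2}\le|Q|^{-1/2},\qquad\|J^\alpha g\|_{1,2}\le|Q|^{-1/2}.$$

In [XX] the last bound carries a fixed constant, which affects only the constants below.

**Theorem B** ([XX, Theorem 5.7]). *A distribution $f$ belongs to $F_1^{\alpha,c}$ if and only if $f=\sum_i\lambda_ih_i$, where each $h_i$ is an $(\alpha,1)$-atom or an $(\alpha,Q)$-atom and $\sum|\lambda_i|<\infty$. The infimum of $\sum|\lambda_i|$ is equivalent to $\|f\|_F$.*

The atoms we construct are $C^\infty$, and each $(\alpha,Q)$-atom is a finite sum of subatoms. In the converse direction we allow $\sum c_Pa_P$ to converge only in $\mathcal S'$. The theorem therefore holds whichever mode of convergence is required in the definition.

### Previous proofs and what is new

The proofs in [XX] are the only ones I know of these theorems. They rest on:

- the operator-valued Hardy space theory of [M, XXX, XX2], including $\mathrm h_1$–$\mathrm{bmo}$ duality, interpolation with $\mathrm{bmo}$, and square function characterizations;
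- the multiplier theorem of [XXY], and further multiplier theorems derived from Calderón–Zygmund theory;
- for Theorem B, atomic decompositions of $\mathrm h_1^c$ and of a tent space, both obtained by duality.

The later Hardy space theory of [FHW] also proceeds through duality. For martingales, Chen, Randrianantoanina and Xu [CRX] gave a constructive atomic decomposition.

Here all these prerequisites are replaced by Lemma 1 and an explicit formula for the atoms. The new contributions are the direct proof of that lemma, including the operator-valued endpoint $p=1$, the resulting proofs of Theorems A and B, and the sharp correction of the conic statement. The discrete and continuous characterizations are proved together.

Several ideas are borrowed.

- For $1<p<\infty$, Lemma 1(a) is a case of Bourgain's translation lemma [B], which we do not use. See [Mu] for scalar shifted square functions, and [HK] for translations as a substitute for maximal functions.
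- Telescoping against powers of truncated square functions comes from proofs of Fefferman's duality theorem. It is used in this way in [PX1] and by Mei [M], who also compares truncated radial and conic square functions.
- The splitting and absorption in Section 4 follow the classical scheme of [T], as do [XX, XXY].
- The factorization in Section 5.2 adapts that of [CRX].

## 2. Tools and conventions

We use the following standard facts. See [PX2] for noncommutative $L_p$ spaces and Hölder's inequality.

**Columns.** For a separable Hilbert space $H$, the space $L_p(\mathcal M;H^c)$ is the first column of $L_p(B(H)\bar\otimes\mathcal M)$, and likewise for $\mathcal N$. For a column $u$, the operator $|u|^2=u^*u$ is $\sum|u_j|^2$ if $H=\ell_2$, and $\int|u(r)|^2$ if $H$ is an $L_2$ space. A bounded operator $T:H\to H'$ acts on columns by left multiplication, and
$$|Tu|^2\le\|T\|^2|u|^2. \tag{1}$$
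For $H'=\mathbb C$ this is the operator Cauchy–Schwarz inequality. Column spaces have the usual $L_p$–$L_{p'}$ duality.

For a sequence $v=(v_j)$ we write $\|v\|_p=\|(\sum|v_j|^2)^{1/2}\|_p$. This is the supremum of the norms of its finite sections. When it is finite, the sections converge to $v$.

**Powers.** Let $0<q\le1$. By the Löwner–Heinz inequality, $A\mapsto A^q$ is increasing and $A\mapsto A^{q-1}$ is decreasing on positive invertible operators. If $\tau(1)<\infty$ and $0\le A\le B$ in $\mathcal M$, with $B$ invertible, then
$$q\,\tau\big(B^{q-1}(B-A)\big)\le\tau(B^q-A^q). \tag{2}$$
Indeed, Hölder's inequality applied to $A^{1/2}=A^{1/2}B^{(q-1)/2}\cdot B^{(1-q)/2}$ gives
$$\tau(A^q)\le\tau(B^{q-1}A)^q\,\tau(B^q)^{1-q}\le q\,\tau(B^{q-1}A)+(1-q)\,\tau(B^q).$$

**M. Riesz's theorem.** For $1<p<\infty$, the Hilbert transform $\mathsf H$ is bounded on $L_p(\mathbb R;L_p(\mathcal M))$, with a bound depending only on $p$ [BGM, B]. As in the scalar case, Cotlar's identity $|\mathsf Hh|^2=|h|^2+\mathsf H(h^*\mathsf Hh+(\mathsf Hh)^*h)$ passes from $p$ to $2p$, and Riesz–Thorin and duality give the rest. We need this theorem only for the case $p>2$ of Lemma 1.

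**Multipliers on distributions.** Admissible symbols need not be multipliers of $\mathcal S'$, so the norms in Theorem A require a convention. The part $2^{-j}\le\varepsilon<2^{1-j}$ of either square function has the form $|m(D)f|$. Here $m$ is smooth off the origin and takes values in a Hilbert space $H$ of functions of $\varepsilon$ or of $(\varepsilon,t)$.

By $m(D)f$ we mean the element $u\in L_p(\mathcal N;H^c)$ with $\hat u=m\hat f$ on $\mathbb R^d\setminus\{0\}$, coordinatewise in $H$. For $\Psi(D)f$ we require the identity on all of $\mathbb R^d$. Such an element is unique, because an $L_p$ function with spectrum in $\{0\}$ vanishes. If it does not exist, the norm is $+\infty$. This agrees with ordinary convolution whenever the latter defines an element of the column space, and it places no prior restriction on $f$.

## 3. The translation inequality

Let $R\ge1$. Call a sequence $v=(v_j)_{j\ge0}$ in $L_p(\mathcal N;H^c)$ *$R$-limited* if $\operatorname{supp}\hat v_j\subset\{|\xi|\le2^jR\}$ for all $j$. Put $\Omega=[-2,2]^d$ and
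$$T_tv=\big(v_j(\cdot+2^{-j}t)\big)_j,\qquad \mathcal A(v)=\Big\|\Big(\int_\Omega|T_tv|^2dt\Big)^{1/2}\Big\|_p .$$

**Lemma 1.** *Let $1\le p<\infty$ and let $v$ be $R$-limited. With constants depending only on $p$ and $d$,*

(a) $\ \|T_tv\|_p\lesssim\log(2+R|t|)\,\|v\|_p$ *for all* $t\in\mathbb R^d$;

(b) $\ \mathcal A(v)\lesssim R^{\nu_p}\log(2+R)\,\|v\|_p$.

*Proof.* **Reductions.** We may assume $v=(v_0,\dots,v_N)$. Replacing $\mathcal M$ by $B(H)\bar\otimes\mathcal M$, we may take $H=\mathbb C$.

For fixed $N$ and $R$, both left sides are continuous in the $L_p$ norm. For (b), this holds because $v_j\mapsto(v_j(\cdot+2^{-j}t))_{t\in\Omega}$ is convolution with an $L_2(\Omega)$-valued Schwartz function. Approximate each $v_j$ by elements of $\mathcal S\otimes e\mathcal Me$, with $e$ a projection of finite trace, and apply $\theta(2^{-j}D/R)$. At the cost of doubling $R$, we may thus assume $\tau(1)<\infty$ and $v_j\in\mathcal S\otimes\mathcal M$.

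Finally, replace $v_j$ by $v_j(\cdot/R)$. This reduces (a) to $R=1$. For $p\le2$, it reduces (b) to the following estimate for $1$-limited $v$:
$$\Big\|\Big(\int_{R\Omega}|T_sv|^2ds\Big)^{1/2}\Big\|_p\lesssim R^{d/p}\|v\|_p . \tag{3}$$

**The case $p\le2$.** Let $v$ be $1$-limited and put $q=p/2$. Let $E\subset\mathbb R^d$ be a nonempty set that satisfies $\frac12E\subset E$ and is covered by $n$ unit balls. The weight $w(s)=(1+\operatorname{dist}(s,E))^{-2d-2}$ equals $1$ on $E$ and satisfies
$$w(s)\le w(s/2)\le1,\qquad w(s)\le(1+|s-y|)^{2d+2}w(y),\qquad\int w^q\lesssim n. \tag{4}$$
Define
$$A_j=\sum_{k\le j}|v_k|^2,\qquad b_j(x)=\int w(s)\,|v_j(x+2^{-j}s)|^2ds,\qquad B_j=\sum_{k\le j}b_k .$$

Since $\theta=1$ on the unit ball, $v_k(x+2^{-k}s)=\int\check\theta(s-y)\,v_k(x+2^{-k}y)\,dy$. Cauchy–Schwarz and (4) give
$$w(s)\,|v_k(x+2^{-k}s)|^2\le\Big(\int|\check\theta(s-y)|^2\frac{w(s)}{w(y)}\,dy\Big)b_k(x)\le C\,b_k(x), \tag{5}$$
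where we take $C\ge1$. For $k\le j$, apply (5) at the point $2^{k-j}s$ and use $w(s)\le w(2^{k-j}s)$. Summing over $k\le j$ gives, for every $\delta>0$,
$$w(s)\big(\delta+A_j(x+2^{-j}s)\big)\le C\big(\delta+B_j(x)\big).$$
By Löwner–Heinz,
$$\big(\delta+B_j(x)\big)^{q-1}\le C^{1-q}\,w(s)^{q-1}\big(\delta+A_j(x+2^{-j}s)\big)^{q-1}.$$
Multiply by $w(s)|v_j(x+2^{-j}s)|^2$, take the trace, and integrate in $x$ and then in $s$. By translation invariance and (4),
$$\tau\!\int(\delta+B_j)^{q-1}b_j\lesssim n\;\tau\!\int(\delta+A_j)^{q-1}|v_j|^2 .$$
Now sum over $j$. On the left use $B_j\le B_N$. On the right, $|v_j|^2=A_j-A_{j-1}$ with $A_{-1}=0$, so (2) bounds the sum by a telescoping one. We obtain
$$\tau\!\int(\delta+B_N)^{q-1}B_N\lesssim n\;\tau\!\int\big[(\delta+A_N)^q-\delta^q\big]\le n\,\|v\|_p^p .$$
Letting $\delta\downarrow0$, monotone convergence gives
$$\|B_N^{1/2}\|_p\lesssim n^{1/p}\|v\|_p .$$

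For (a), take $E=\{2^{-i}t:i\ge0\}$. Then $n\lesssim\log(2+|t|)$, and $|T_tv|^2\le CB_N$ by (5). For (3), take $E=R\Omega$. Then $n\lesssim R^d$ and $\int_{R\Omega}|T_sv|^2ds\le B_N$.

**The case $p>2$.** Let $\Pi_j$ be the Fourier projection onto $[-2^j,2^j]^d$, and put $\Pi z=(\Pi_jz_j)_j$. Multiplying each $z_j$ by its own character does not change $|z|$. The operator $\Pi$ is a product of $2d$ coordinate half-space projections, each conjugated by such an isometry. By M. Riesz's theorem for $B(\ell_2)\bar\otimes\mathcal M$, it is bounded on $L_{p'}(\mathcal N;\ell_2^c)$.

The sequence $\Pi z$ is $\sqrt d$-limited. For $1$-limited $v$, the case $p'<2$ therefore gives
$$|\langle T_tv,z\rangle|=|\langle v,T_{-t}\Pi z\rangle|\lesssim\log(2+|t|)\,\|v\|_p\|z\|_{p'} .$$
This proves (a). Part (b) follows from (a) by the triangle inequality in $L_{p/2}$. ∎

For a symbol $a$ with values in $B(H,H')$, put
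$$[a]=\int\|\check a(t)\|\log(2+|t|)\,dt .$$
We have $(a(2^{-j}D)v_j)_j=\int\check a(t)\,T_{-t}v\,dt$. Hence (1) and Lemma 1(a) show that every $R$-limited $v$ satisfies
$$\big\|(a(2^{-j}D)v_j)_j\big\|_p\lesssim\log(2+R)\,[a]\,\|v\|_p . \tag{6}$$
We use this only when $H$ or $H'$ is $\mathbb C$. Then $a$ is Hilbert-valued, and $[a]\lesssim\|a\|_{H^\sigma}$ by Cauchy–Schwarz, since $\sigma>d/2$.

## 4. Proof of Theorem A

Write $\varepsilon=2^{-j}r$ with $j\ge1$ and $1\le r<2$. Let $H=L_2([1,2),\rho)$, where $\rho=\delta_1$ in the discrete case and $\rho=dr/r$ in the continuous case. Define $H$-valued symbols
$$m(\xi)=(\Phi(r\xi))_r,\qquad m_j=m(2^{-j}\cdot)\quad(j\ge1),$$
and let $m_0$ be $\Psi$ times a fixed unit vector of $H$. Put
$$f_j=2^{j\alpha}\Delta_jf,\qquad u_j=2^{j\alpha}m_j(D)f .$$
Then $\|f\|_F=\|(f_j)\|_p$ and $\|f\|_{\rm rad}\approx\|u\|_p$.

### 4.1. Symbol estimates

Let $\tilde\varphi=\varphi(2\cdot)+\varphi+\varphi(\cdot/2)$, which equals $1$ on $\operatorname{supp}\varphi$. Put $\omega_k=\min(2^{k\alpha_0},2^{k\alpha_1})$. Dilating by $r$ and inserting the dyadic partition of unity gives, uniformly in $r\in[1,2]$,
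$$\|\Phi(2^kr\cdot)\tilde\varphi\|_{H^\sigma}\lesssim\sum_{|i|\le3}\|\Phi(2^{k+i}\cdot)\varphi\|_{H^\sigma}\lesssim\omega_k .$$
Together with (A2) for $\Psi$, this yields
$$[m(2^k\cdot)\tilde\varphi]\lesssim\omega_k\quad(k\in\mathbb Z),\qquad[m_0(2^k\cdot)\tilde\varphi]\lesssim\omega_k\quad(k\ge1). \tag{7}$$

We also have
$$\|\mathcal F^{-1}(m_j\theta)\|_{L_1(\mathbb R^d;H)}\lesssim\omega_{-j}\qquad(j\ge0). \tag{8}$$
This is clear for $j=0$. For $j\ge1$, note that the norm in (8) is invariant under dilation of the symbol.

- If $\alpha_1>0$, write $\theta=\sum_{i\le0}\varphi(2^{-i}\cdot)$ off the origin. By (7), the $i$-th term contributes $O(2^{(i-j)\alpha_1})$, and we sum over $i$.
- If $\alpha_1=0$, then $\Phi$ is locally in $H^\sigma$, so $m\theta\in H^\sigma$. Now use $m_j\theta=(m\theta)(2^{-j}\cdot)\,\theta$.

### 4.2. The radial upper bound

Let $\|f\|_F<\infty$. For $k\in\mathbb Z$ define
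$$U^k=\big(2^{j\alpha}m_j(D)\Delta_{j+k}f\big)_{j\ge0},$$
where $\Delta_n=0$ for $n<0$. If $j\ge1$ and $n=j+k\ge1$, then
$$U_j^k=2^{-k\alpha}a_k(2^{-n}D)f_n,\qquad a_k=m(2^k\cdot)\tilde\varphi .$$
These entries are estimated together by (6) and (7).

Only one other entry can be nonzero, and Young's inequality bounds it. For $k\ge1$ it is the entry $j=0$, and we use (7). For $k\le0$ it is the entry $j=-k$, and we use (8) with $\Delta_0f=\theta(D)(\Delta_0f+\Delta_1f)$. Thus
$$\|U^k\|_p\lesssim2^{-k\alpha}\omega_k\|f\|_F. \tag{9}$$
Since $\alpha_0<\alpha<\alpha_1$, the series $\sum_kU^k$ converges absolutely. Its sum has the Fourier transform required of $u$, because the dyadic partition of unity is locally finite. So $u=\sum_kU^k$ and $\|u\|_p\lesssim\|f\|_F$.

### 4.3. The radial lower bound

Let $\|u\|_p<\infty$. By (A1) and continuity, $m$ does not vanish on $\operatorname{supp}\varphi$. The $B(H,\mathbb C)$-valued symbols
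$$\psi=\varphi\,m^*/\|m\|^2,\qquad\psi_0=\theta\,m_0^*/\|m_0\|^2$$
are therefore smooth and compactly supported. With $\psi_j=\psi(2^{-j}\cdot)$ for $j\ge1$, we have
$$f_j=\psi_j(D)u_j\qquad(j\ge0). \tag{10}$$

Suppose first that $\|f\|_F<\infty$. For an integer $M\ge2$, put $V=\sum_{k\le M}U^k$. This sequence is $2^{M+1}$-limited. Since $\psi_j(D)U_j^k=0$ for $k>M$, we have $f_j=\psi_j(D)V_j$. Apply (6) to the entries $j\ge1$ and Young's inequality to the entry $j=0$. Then use $V=u-\sum_{k>M}U^k$ and (9). This gives
$$\|f\|_F\le CM\|V\|_p\le CM\|u\|_p+C'M2^{-M(\alpha-\alpha_0)}\|f\|_F ,$$
with $C$ and $C'$ independent of $M$. For large $M$ the last term is absorbed, so $\|f\|_F\lesssim\|u\|_p$.

In general, (10) and Young's inequality give $\sup_j\|f_j\|_p<\infty$. Hence $f\in F_p^{\beta,c}$ for every $\beta<\alpha$. The preceding argument applies with $\beta$ in place of $\alpha$, and its constants are uniform for $(\alpha_0+\alpha)/2\le\beta<\alpha$. Therefore
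$$\|(2^{j(\beta-\alpha)}f_j)_j\|_p\lesssim\|(2^{j(\beta-\alpha)}u_j)_j\|_p\le\|u\|_p .$$
Letting $\beta\uparrow\alpha$ in each finite section completes the proof of part 1.

### 4.4. The conic norm

The sequence $U^k$ is $2^{k_++1}$-limited. For $|t|<1$ we have $\varepsilon t=2^{-j}rt$ with $rt\in\Omega$. By Lemma 1(b) and (9),
$$\|f\|_{\rm con}\lesssim\|u_0\|_p+\sum_k\mathcal A(U^k)\lesssim\sum_k(1+k_+)\,2^{k_+\nu_p}\,2^{-k\alpha}\omega_k\,\|f\|_F .$$
The series converges when $\alpha-\alpha_0>\nu_p$.

For the reverse inequality, fix $\kappa_0\in C_c^\infty$ with
$$\operatorname{supp}\kappa_0\subset(-1,0)^d\cap\{|t|<1\},\qquad\hat\kappa_0\ne0\ \text{ on }\{|\xi|\le4\}. \tag{11}$$
A nonnegative bump of integral $1$ with small enough support will do. The pair $(\Psi,\hat\kappa_0\Phi)$ is admissible, since the functions $\hat\kappa_0(2^k\cdot)$, $k\in\mathbb Z$, form a bounded set in $C^\infty(\mathbb R^d\setminus\{0\})$. Moreover,
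$$(\hat\kappa_0\Phi)(\varepsilon D)f=\int_{|t|<1}\kappa_0(-t)\,\Phi(\varepsilon D)f(\cdot+\varepsilon t)\,dt .$$
By (1), the radial norm of $f$ for this new pair is $\lesssim\|f\|_{\rm con}$. Part 1 now gives $\|f\|_F\lesssim\|f\|_{\rm con}$.

### 4.5. Sharpness

Let $\mathcal M=\mathbb C$ and $0<\alpha-\alpha_0\le d/p-d/2$. The pair
$$\Psi=\theta(\cdot/2),\qquad\Phi(\xi)=|\xi|^{\alpha_0}(1-\theta(4\xi))$$
satisfies the assumptions of [XX]. Take $f(x)=\check\varphi(2^nx)$, so that $\|f\|_F\approx2^{n(\alpha-d/p)}$. For $\varepsilon\ge2^{-n}$,
$$\Phi(\varepsilon D)f(x)=(2^n\varepsilon)^{\alpha_0}h(2^nx),\qquad h=|D|^{\alpha_0}\check\varphi .$$
If also $|x|\le\varepsilon/2$, then
$$\int_{|t|<1}|h(2^n(x+\varepsilon t))|^2dt\ge(2^n\varepsilon)^{-d}\int_{|y|<1/2}|h(y)|^2dy .$$
The last integral is positive because $h$ is real analytic and nonzero.

For $1\le j\le n$ and $2^{-j-2}<|x|\le2^{-j-1}$, keep only the scales $\varepsilon\in[2^{-j},2^{1-j})$. The conic square function at $x$ is then $\gtrsim2^{j\alpha}2^{(n-j)(\alpha_0-d/2)}$. Integrating over these disjoint annuli gives
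$$\frac{\|f\|_{\rm con}^p}{\|f\|_F^p}\gtrsim\sum_{j=1}^n2^{p(n-j)(\nu_p-\alpha+\alpha_0)}\ge n .$$
This is unbounded in $n$, and Theorem A is proved. ∎

## 5. Proof of Theorem B

Now $p=1$. Take $\kappa_0$ as in (11) and an integer $n$ with $2n>\max(|\alpha|,L)$. Define $\kappa$ by $\hat\kappa=|\xi|^{2n}\hat\kappa_0$, and put $\kappa_j=2^{jd}\kappa(2^j\cdot)$ for $j\ge1$.

The function $\kappa$ is supported in $(-1,0)^d$, and its moments of order at most $L$ vanish. The pair $(\hat\kappa_0,\hat\kappa)$ is admissible with $\alpha_1=2n$, so Theorem A gives
$$\|f\|_F\approx\|(2^{j\alpha}\kappa_j*f)_{j\ge0}\|_1 . \tag{12}$$
For all $j\ge0$ we have $|\hat\kappa_j(\xi)|\lesssim\min(2^{-j}\langle\xi\rangle,\,2^j\langle\xi\rangle^{-1})^{2n}$. Therefore, for both signs,
$$\sup_\xi\sum_{j\ge0}(2^{-j}\langle\xi\rangle)^{\pm2\alpha}|\hat\kappa_j(\xi)|^2<\infty . \tag{13}$$

### 5.1. Atoms are bounded

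If a column-valued function $h$ is supported in a set $S$, then $(\int|h|)^2\le|S|\int|h|^2$ by Cauchy–Schwarz. Taking square roots and traces,
$$\|h\|_1\le|S|^{1/2}\|h\|_{1,2}. \tag{14}$$

Let $g=\sum_{P\le Q}c_Pa_P$ be an $(\alpha,Q)$-atom with $Q\in\mathcal Q_k$. For $j\ge k$, the function $\kappa_j*g$ is supported in $5Q$. By (13), the scalar operator $h\mapsto(2^{j\alpha}\kappa_j*J^{-\alpha}h)_j$ is bounded from $L_2$ to $\ell_2(L_2)$. Thus (14) and (1) give
$$\|(2^{j\alpha}\kappa_j*g)_{j\ge k}\|_1\lesssim|Q|^{1/2}\|J^\alpha g\|_{1,2}\le1 . \tag{15}$$

Next let $j<k\le i$ and $P\in\mathcal Q_i$. Subtract from $y\mapsto\kappa_j(x-y)$ its Taylor polynomial of degree $L$ at the centre of $P$; subtract nothing if $L=-1$. The moment conditions and (14) give
$$\|\kappa_j*a_P\|_1\lesssim2^{(j-i)(L+1)}\|a_P\|_1\lesssim2^{(j-i)(L+1)}2^{-i\alpha}|P|^{1/2}.$$
For each $i$, Cauchy–Schwarz gives $\sum_{P\in\mathcal Q_i,\,P\le Q}|c_P||P|^{1/2}\le|Q|^{-1/2}|2Q|^{1/2}$. Since $L+1+\alpha>0$,
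$$\sum_{j<k}2^{j\alpha}\|\kappa_j*g\|_1\lesssim\sum_{j<k\le i}2^{(j-i)(L+1+\alpha)}\lesssim1 .$$
With (15) and (12), this proves $\|g\|_F\lesssim1$.

An $(\alpha,1)$-atom $b$ satisfies $\|J^\alpha b\|_{1,2}\lesssim1$ by Plancherel's theorem, because $K\ge\max(\alpha,0)$. The proof of (15) with $k=0$ gives $\|b\|_F\lesssim1$.

Finally, expanding $f=\sum\Delta_jf$ shows that $\|\langle f,\zeta\rangle\|_{L_1(\mathcal M)}$ is at most $\|f\|_F$ times a Schwartz seminorm of $\zeta$. Hence an atomic series with $\sum|\lambda_i|<\infty$ converges in $\mathcal S'$. By completeness of the column space it converges in $F_1^{\alpha,c}$, and its sum has norm $\lesssim\sum|\lambda_i|$.

### 5.2. Construction of the atoms

**Reduction.** Consider the functions with compact spectrum that lie in $\mathcal S\otimes e\mathcal Me$ for some projection $e$ of finite trace. They form a dense subspace of $F_1^{\alpha,c}$. Indeed,
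$$\|f-\theta(2^{-N}D)f\|_F\lesssim\|(f_j)_{j\ge N}\|_1\to0,$$
and a band-limited $L_1$ function can be approximated as in Lemma 1.

Every $f\in F_1^{\alpha,c}$ is thus the sum of a series of such functions whose norms add up to at most $2\|f\|_F$. So we may assume that $\tau(1)<\infty$, that $0\ne f\in\mathcal S\otimes\mathcal M$, and that $\Delta_jf=0$ for $j>N$.

**A reproducing formula.** Put
$$G_0=\big(\theta(\cdot/2)/\hat\kappa_0\big)(D)f_0,\qquad G_j=(\tilde\varphi/\hat\kappa)(2^{-j}D)f_j\quad(j\ge1).$$
The sequence $G$ is $2$-limited. By construction, Lemma 1(b) and (6),
$$f=\sum_{j=0}^N2^{-j\alpha}\kappa_j*G_j,\qquad\mathcal A(G)\lesssim\|G\|_1\lesssim\|f\|_F .$$

For $Q\in\mathcal Q_k$ with centre $x_Q$, let $Q'=x_Q+[0,2^{-k})^d$. These are the standard nested dyadic cubes. The inclusion $P'\subset Q'$ implies $P\le Q$. By (11), for $P\in\mathcal Q_j$ every function $\kappa_j*(1_{P'}h)$ is supported in $2P$.

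Let $\mathbb E_k$ denote averaging over the dyadic cubes of side $2^{-k}$. Choose a strictly positive scalar function $\delta$, constant on dyadic unit cubes, with $\tau(1)\int\delta\le\|f\|_F$. Define
$$S_{-1}=0,\qquad S_j=\Big(\delta^2+\sum_{k=0}^j\mathbb E_k|G_k|^2\Big)^{1/2}\quad(0\le j\le N).$$
These functions increase with $j$. For $j\ge0$, the function $S_j$ is pointwise invertible and constant on dyadic cubes of side $2^{-j}$. Since $\mathbb E_k|G_k|^2\le\int_\Omega|G_k(\cdot+2^{-k}t)|^2dt$,
$$\Lambda:=\tau\!\int S_N\le\|f\|_F+\mathcal A(G)\lesssim\|f\|_F . \tag{16}$$
For $Q\in\mathcal Q_k$ with $0\le k\le N$, let $Z_Q\ge0$ be the value of $S_k-S_{k-1}$ on $Q'$. Then
$$\sum_{k\le j}\sum_{Q\in\mathcal Q_k}1_{Q'}Z_Q=S_j,\qquad\sum_Q|Q|\,\tau(Z_Q)=\Lambda . \tag{17}$$

**The term $j=0$.** Write $\kappa_0*G_0=\sum_{Q\in\mathcal Q_0}b_Q$ with $b_Q=\kappa_0*(1_{Q'}G_0)$. By (1), for $|\gamma|\le K$,
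$$\|\partial^\gamma b_Q\|_{1,2}\lesssim\|1_{Q'}G_0\|_{1,2}\le\tau(Z_Q).$$
So the $b_Q$ are multiples of $(\alpha,1)$-atoms, with coefficients of total size $\lesssim\Lambda$.

**The terms $j\ge1$.** For $Q\in\mathcal Q_k$ and $\max(k,1)\le j\le N$, define
$$Y_{j,Q}=1_{Q'}\,G_jS_j^{-1}Z_Q^{1/2},$$
and put $Y_{j,Q}=0$ for other $j$. Set
$$g_Q=\sum_j2^{-j\alpha}(\kappa_j*Y_{j,Q})\,Z_Q^{1/2},\qquad \lambda_Q=\Big(|Q|\,\tau(Z_Q)\sum_j\|Y_{j,Q}\|_2^2\Big)^{1/2}.$$
By (17), the locally finite sum $\sum_Qg_Q$ equals $\sum_{j\ge1}2^{-j\alpha}\kappa_j*G_j$.

We first bound $\sum\lambda_Q$. Fix $j\ge1$. We use in turn (17), the fact that $S_j$ is constant on dyadic cubes of side $2^{-j}$, and (2) with $q=1/2$:
$$\sum_Q\|Y_{j,Q}\|_2^2=\tau\!\int S_j^{-1}|G_j|^2=\tau\!\int S_j^{-1}(S_j^2-S_{j-1}^2)\le2\,\tau\!\int(S_j-S_{j-1}).$$
The sum over $j$ is at most $2\Lambda$. By Cauchy–Schwarz and (17),
$$\sum_Q\lambda_Q\le\sqrt2\,\Lambda . \tag{18}$$

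It remains to show that $g_Q$ is $C\lambda_Q$ times an $(\alpha,Q)$-atom. If $\lambda_Q=0$ then $g_Q=0$, so assume $\lambda_Q>0$. Hölder's inequality gives
$$\|hZ_Q^{1/2}\|_{1,2}\le\|h\|_2\,\tau(Z_Q)^{1/2}. \tag{19}$$
By (19), Plancherel's theorem and (13),
$$\|J^\alpha g_Q\|_{1,2}\le C\Big(\sum_j\|Y_{j,Q}\|_2^2\Big)^{1/2}\tau(Z_Q)^{1/2}=C\lambda_Q|Q|^{-1/2}.$$

Next, $g_Q$ is the finite sum of the functions
$$h_P=2^{-j\alpha}\big(\kappa_j*(1_{P'}Y_{j,Q})\big)Z_Q^{1/2},\qquad P\in\mathcal Q_j,\quad P'\subset Q',\quad1\le j\le N .$$
Each $h_P$ is smooth, is supported in $2P$, and has vanishing moments up to order $L$. By (19) and Young's inequality, after enlarging $C$,
$$\|\partial^\gamma h_P\|_{1,2}\le2^{j(|\gamma|-\alpha)}c_P\quad(|\gamma|\le K),\qquad c_P:=C\,\|1_{P'}Y_{j,Q}\|_2\,\tau(Z_Q)^{1/2}.$$
Thus $h_P$ is $c_P$ times a subatom for $P$, and $(\sum_Pc_P^2)^{1/2}=C\lambda_Q|Q|^{-1/2}$.

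Hence $g_Q/(C\lambda_Q)$ is an $(\alpha,Q)$-atom. By (16) and (18), $f=\sum b_Q+\sum g_Q$ is an atomic decomposition whose coefficients have total size $\lesssim\|f\|_F$. Together with Section 5.1, this proves Theorem B. ∎
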